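\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Nov}{\operatorname{Nov}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Novikov rings of actions on the line and $L^2$-Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A homomorphism $G\to\R$ allows one to expand operators affiliated with $G$ as power series. This underlies the proof of the strong Atiyah conjecture for locally indicable groups, and it is unavailable for left orderable monsters. We show that part of this method works for every fixed point-free action on the line: the rational closure of $\C[G]$ in the Novikov ring of the action embeds in the algebra of affiliated operators. Consequently, for actions of bounded displacement, Novikov homology computes $L^2$-Betti numbers whenever it is free. For left orderable groups we extend Linnell's analytic zero divisor theorem from polynomials to rational series, and obtain a case of the strong Atiyah conjecture. We do not prove the full conjecture for these groups.
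\end{abstract}

\section{Introduction}

The left orderable countable groups are exactly the countable groups of orientation-preserving homeomorphisms of $\R$. Their group algebras have no zero divisors, but much less is known about matrices over these algebras. Let $\cN(G)$ be the von Neumann algebra of a countable group $G$, let $\cU(G)$ be the algebra of affiliated operators, and let $\rk$ be the von Neumann rank \cite{Luck}.

\begin{question}[The strong Atiyah conjecture for left orderable groups]\label{q}
If $G$ is left orderable, is $\rk A$ an integer for every matrix $A$ over $\C[G]$?
\end{question}

A positive answer would embed $\C[G]$ in a division ring \cite{Lin93}, and so settle Malcev's problem for these algebras (see \cite{Bergman,MD}). Linnell proved that every non-zero element of $\C[G]$ is invertible in $\cU(G)$ \cite{Lin92}, which covers matrices with one row. Jaikin-Zapirain and L\'opez-\'Alvarez answered Question~\ref{q} for locally indicable groups \cite{JL}, and the conjecture was recently proved for torsion-free hyperbolic groups \cite{BMM}.

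The proof in \cite{JL} rests on a comparison principle. Given a homomorphism to $\mathbf{Z}$, a rational expression can be evaluated both as an operator and as a Laurent series, and it vanishes in one sense exactly when it vanishes in the other. The same principle links Novikov homology to $L^2$-Betti numbers in \cite{Kielak}.

In dynamical terms, this principle concerns actions by translations. A \emph{left orderable monster} is a finitely generated left orderable group whose fixed point-free actions on the line are all proximal \cite{Navas}. Such a group has no non-trivial action by translations, and Fournier-Facio, Lodha and Zaremsky showed that it can be finitely presented \cite{FLZ}. Series expansions still exist for arbitrary left orders, by work of Dubrovin \cite{Dubrovin,Bergman}. Our aim is to compare expansions of this kind with operators.

Throughout, $G$ is countable and acts on the left on $\R$ by orientation-preserving homeomorphisms, without global fixed points. The action need not be faithful.

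\begin{definition}
The \emph{Novikov ring} $\Nov(G)$ of the action consists of the formal sums $a=\sum_{g\in G}a_gg$, with $a_g\in\C$, such that $\{g\in\supp a: g(x)\le y\}$ is finite for all $x,y\in\R$. The \emph{rational closure} $\cR(G)\subset\Nov(G)$ consists of the series $bL^{-1}d$, where $b$ is a row, $d$ is a column and $L$ is a square matrix, all over $\C[G]$, and $L$ is invertible over $\Nov(G)$.
\end{definition}

For translations this is the Novikov--Sikorav ring. An analogue for quasimorphisms is studied by Heuer and Kielak \cite{HK}. Our main result holds for actions of every dynamical type.

\begin{theorem}\label{thm:main}
For every action as above, the following hold.
\begin{enumerate}
\item A square matrix over $\C[G]$ with a right inverse over $\Nov(G)$ is invertible over both $\Nov(G)$ and $\cU(G)$.
\item The set $\cR(G)$ is a ring, and the inclusion of $\C[G]$ in $\cU(G)$ extends to an injective ring homomorphism $\cR(G)\to\cU(G)$.
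\item If $G$ is left orderable, then every non-zero element of $\cR(G)$ is invertible in $\cU(G)$.
\end{enumerate}
\end{theorem}

Part 3 extends Linnell's theorem from polynomials to rational series. By part 2, whether a rational series vanishes does not depend on the action used to expand it. We also obtain the following case of Question~\ref{q}.

\begin{corollary}\label{cor:atiyah}
Let $G$ be left orderable and let $A$ be an $m\times n$ matrix over $\C[G]$. Suppose that a square submatrix of size $\min(m,n)-1$ is invertible over the Novikov ring of some action. Then $\rk A$ is an integer, and it is unchanged when a field automorphism of $\C$ is applied to the coefficients of $A$.
\end{corollary}

An action has \emph{bounded displacement} if $\sup_x|g(x)-x|<\infty$ for each $g\in G$. When $G$ is finitely generated, this can be arranged by a conjugacy. For such an action, let $\Nov^u(G)\subset\Nov(G)$ be the ring of series $a$ such that, for each $T$, all but finitely many $g\in\supp a$ satisfy $\inf_x(g(x)-x)\ge T$.

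\begin{theorem}\label{thm:betti}
Suppose that the action has bounded displacement.
\begin{enumerate}
\item The ring $\Nov^u(G)$ is stably finite.
\item Let $C_*$ be a chain complex of finitely generated free right $\C[G]$-modules in non-negative degrees. If $H_i(C_*\otimes_{\C[G]}\Nov^u(G))$ is free of rank $\beta_i$ for all $i\le n$, then $b_i^{(2)}(C_*)=\beta_i$ for all $i\le n$.
\end{enumerate}
\end{theorem}

For translations, part 1 is a theorem of Kochloukova \cite{Koch}.

Lower bounds on ranks come from leading terms, as in \cite{Lin92,Mineyev}. The new step is the opposite bound: a formal identity between series, which may diverge in every norm, forces an identity between operators. For translations this can be seen by deforming along the dual action of $\R$ on $\cN(G)$, which does not exist in general. We replace it with an Ore condition (Proposition~\ref{prop:ore}) in the Hardy algebra of the action. The proof uses Arveson's factorization theorem \cite{Arveson} and Labuschagne's Jensen inequality \cite{Lab}. Austin \cite{Austin} recently used the same theory to compute determinants from orders.

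These results fall short of Question~\ref{q}, and they do not solve Malcev's problem. The reason is that elements such as $1-2f$, where $f\neq1$ has a fixed point, need not be invertible in $\Nov(G)$. Dubrovin's expansion of the inverse can have infinitely many terms moving a given point into a bounded interval, and our proof does not apply to it.

\section{Actions on the line and their Novikov rings}

For $x,y\in\R$, let $F(y,x)$ be the set of series in $\Nov(G)$ supported on $\{g:g(x)\ge y\}$. We use the same notation for matrices whose entries all lie in this set.

\begin{lemma}\label{lem:nov}
The set $\Nov(G)$ is a ring under convolution, and $F(z,y)F(y,x)\subset F(z,x)$. Moreover, let $A_1,\dots,A_l$ and $X$ be matrices over $\Nov(G)$ such that the products $A_jX$ are defined. Then for all $x,y\in\R$ there is a matrix $X_0$ over $\C[G]$ with $A_j(X-X_0)\in F(y,x)$ for every $j$.
\end{lemma}

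\begin{proof}
Let $a,b\in\Nov(G)$ be non-zero, fix $x$ and $y$, and let $m=\min\{h(x):h\in\supp b\}$. Suppose that $g\in\supp a$ and $h\in\supp b$ satisfy $gh(x)\le y$. Then $g(m)\le y$, which leaves finitely many $g$. For each of them $h(x)\le g^{-1}(y)$, which leaves finitely many $h$. So $ab$ is defined and lies in $\Nov(G)$. The same count for triples gives associativity. The inclusion holds because the action preserves the order.

Only finitely many $g$ in the supports of the $A_j$ satisfy $g(0)\le y$. Hence there is $y'\geq0$ such that every $A_j$ lies in $F(y,y')$. Let $X_0$ be the sum of the finitely many terms of $X$ with $g(x)<y'$. Then $X-X_0\in F(y',x)$, and the claim follows.
\end{proof}

Suppose now that the action has bounded displacement. We call a matrix over $\Nov^u(G)$ \emph{small} if every $g$ in its support satisfies $g(x)\ge x+1$ for all $x$. If $N$ is square and small, then $I-N$ has the inverse $\sum_{j\geq0} N^j$ over $\Nov^u(G)$. The displacements in the support of any element of $\Nov^u(G)$ are uniformly bounded below. Truncating, we obtain:

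\begin{lemma}\label{lem:unif}
If $AB=I$ over $\Nov^u(G)$, then there are matrices $A_0,B_0$ over $\C[G]$ such that $I-A_0B$ and $I-AB_0$ are small. In particular, $A_0B$ and $AB_0$ are invertible over $\Nov^u(G)$. \qed
\end{lemma}

\subsection{Examples}

\begin{example}[Finitely generated groups]
Let $S$ be a finite symmetric generating set of $G$. The homeomorphism $\varphi(x)=\max_{s\in S}s(x)$ satisfies $\varphi(x)>x$ for all $x$, and $\varphi^{-1}\le s\le\varphi$ for $s\in S$. Conjugating $\varphi$ to the unit translation gives an action of bounded displacement.
\end{example}

\begin{example}[Lifts of circle groups]
Let $G$ be the lift to $\R$ of any subgroup of $\operatorname{Homeo}^+(\mathbf{S}^1)$, and let $z\in G$ be the unit translation. Then $\Nov^u(G)=\Nov(G)$. For every square matrix $B$ over $\C[G]$, the matrix $I-z^nB$ is invertible over this ring once $n$ is large.
\end{example}

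\begin{example}[A monster]
Consider the monster $M=\overline{T}*_{z=g}\overline{T}_{2,3}$ of \cite{FLZ}, where $g$ has irrational translation number. Let $\overline T$ act in the standard way. Conjugate the standard action of $\overline{T}_{2,3}$ so that $g$ becomes the unit translation, reversing the orientation if necessary. Each element of $\overline{T}_{2,3}$ lies between two powers of $g$, so we obtain an action of $M$ of bounded displacement. It is proximal because $M$ is a monster. Again every matrix $I-z^nB$ is invertible over $\Nov^u(M)$ for large $n$, although $M$ is perfect.
\end{example}

\section{Hardy algebras and their denominators}\label{sec:hardy}

Each $a\in\cN(G)$ is determined by its Fourier series $\sum a_gg$, so it has a support. On $M_n(\cN(G))$ we use the unnormalized trace $\operatorname{Tr}$ and the Fuglede--Kadison determinant $\Delta(a)=\exp\operatorname{Tr}\log|a|$, which is taken to be $0$ if the integral diverges or $a$ has a kernel. We need the following standard properties \cite{Arveson,BL}.

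\begin{enumerate}
\item[(D1)] The determinant is multiplicative, $\Delta(a^*)=\Delta(a)\le\|a\|^n$, and unitriangular matrices have determinant $1$. If $\Delta(a)>0$, then $a$ is invertible over $\cU(G)$.
\item[(D2)] A positive matrix with diagonal blocks $w_1,w_2$ has determinant at most $\Delta(w_1)\Delta(w_2)$.
\item[(D3)] For positive $p\in\cN(G)$, the value $\Delta(p)$ is the infimum of $\operatorname{Tr}(pq)$ over positive invertible $q$ with $\Delta(q)\ge1$. Hence $\Delta$ is weak$^*$ upper semicontinuous on positive elements.
\end{enumerate}

Let $P\subset G$ be a subsemigroup with $P\cup P^{-1}=G$, and let $D$ be the subgroup $P\cap P^{-1}$. The \emph{Hardy algebra} of $P$ is
\[H=H(P)=\{a\in\cN(G):\supp a\subset P\}.\]
Let $\Phi\colon\cN(G)\to\cN(D)$ be the conditional expectation, which restricts Fourier series to $D$. We apply it to matrices entry by entry.

If $g,h\in P$ and $gh\in D$, then $g^{-1}=h(gh)^{-1}\in P$, and so $g,h\in D$. Thus $\Phi$ is multiplicative on $H$. The algebra $H$ is weak$^*$ closed, $H\cap H^*=\cN(D)$, and $H+H^*$ contains $\C[G]$. Therefore each $M_n(H)$ is a finite maximal subdiagonal algebra of $M_n(\cN(G))$, and the following theorem applies.

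\begin{theorem}[Arveson \cite{Arveson}, Labuschagne \cite{Lab}; see also \cite{BL}]\label{thm:AL}
\leavevmode
\begin{enumerate}
\item Every positive invertible element of $M_n(\cN(G))$ equals $a^*a$ for some $a$ with $a,a^{-1}\in M_n(H)$.
\item Every $a\in M_n(H)$ satisfies $\Delta(\Phi(a))\le\Delta(a)$. Equality holds if $a$ is invertible in $M_n(H)$.
\end{enumerate}
\end{theorem}

The next statement is our main tool. It moves a denominator from the right to the left without leaving $H$.

\begin{proposition}\label{prop:ore}
Let $L\in M_k(H)$ satisfy $\Phi(L)=I$, and let $b$ be a row of length $k$ over $H$. Then there are $\theta\in H$ and a row $\eta$ over $H$ such that
\[\theta b=\eta L\qquad\text{and}\qquad\Delta(\Phi(\theta))>0.\]
\end{proposition}

\begin{proof}
Let $C=\binom{L}{b}$, a $(k+1)\times k$ matrix, and set $K=(1+\|C\|^2)^k$. For $0<\varepsilon<1$ let $W=CC^*+\varepsilon^2I$. Since $CC^*$ and $C^*C$ have the same spectral measure away from $0$,
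\[\Delta(W)=\varepsilon^2\Delta(C^*C+\varepsilon^2I)\le\varepsilon^2K.\]
By Theorem~\ref{thm:AL} we can write $W^{-1}=a^*a$ with $a$ invertible in $M_{k+1}(H)$. Put $f=\varepsilon a$. Then $fWf^*=\varepsilon^2I$, which gives
\[\|f\|\le1,\qquad\|fC\|\le\varepsilon,\qquad\Delta(\Phi(f))^2=\Delta(f)^2\ge\varepsilon^{2k}/K.\]

Let $v$ be the last column of $\Phi(f)$, and let $Y=\Phi(fC)=\Phi(f)\Phi(C)$. Then $\|v\|\le 1$ and $\|Y\|\le\varepsilon$. Since $\Phi(L)=I$,
\[\Phi(f)\begin{pmatrix}I&0\\ \Phi(b)&1\end{pmatrix}=\begin{pmatrix}Y&v\end{pmatrix}.\]
Applying (D1) and (D2) to the Gram matrix of the right-hand side, we find
\[\varepsilon^{2k}/K\le\Delta(Y^*Y)\,\Delta(v^*v)\le\varepsilon^{2k}\Delta(v^*v).\]
So $\Delta(v^*v)\ge1/K$, a bound which does not depend on $\varepsilon$.

The entries of $v^*$ lie in $\cN(D)\subset H$, so $\rho_\varepsilon=v^*f$ is a row over $H$. It satisfies $\|\rho_\varepsilon\|\le1$ and $\|\rho_\varepsilon C\|\le\varepsilon$, and the last entry of $\Phi(\rho_\varepsilon)$ is $v^*v$. Let $(-\eta,\theta)$ be a weak$^*$ limit point of the rows $\rho_\varepsilon$ as $\varepsilon\to0$. Its entries lie in $H$, and $-\eta L+\theta b=0$. Finally, $\Phi$ is weak$^*$ continuous, so (D3) gives $\Delta(\Phi(\theta))\ge1/K$.
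\end{proof}

We also record the determinant form of Linnell's theorem.

\begin{lemma}\label{lem:linnell}
If $G$ is left orderable and $c\in\C[G]$ is non-zero, then $\Delta(c)>0$.
\end{lemma}

\begin{proof}
Fix a left order, let $P=\{g:g\ge1\}$, and let $h$ be the least element of $\supp c$. Then $h^{-1}c\in H(P)$, and $\Phi(h^{-1}c)$ is the non-zero scalar $c_h$. By Theorem~\ref{thm:AL}, $\Delta(c)\ge|c_h|$.
\end{proof}

\section{Comparison and the proof of Theorem \ref{thm:main}}

We now apply Section~\ref{sec:hardy} to $P=\{g:g(0)\ge0\}$, so that $D$ is the stabilizer of $0$.

\begin{proposition}\label{prop:compare}
Let $L\in M_k(\C[G])$ and $X\in M_k(\Nov(G))$ satisfy $LX=I$. Then $L$ has an inverse $L^{-1}$ over $\cU(G)$. Given an element $a$, a row $b$ and a column $d$ over $\C[G]$, set
\[\hat r=a+bXd\in\Nov(G),\qquad r=a+bL^{-1}d\in\cU(G).\]
Then $\hat r=0$ if and only if $r=0$. If $G$ is left orderable and $\hat r\ne0$, then $r$ is invertible.
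\end{proposition}

\begin{proof}
By Lemma~\ref{lem:nov} there is $X_0$ over $\C[G]$ with $L(X-X_0)\in F(1,0)$. The matrix
\[L_0=LX_0=I-L(X-X_0)\]
has entries in $\C[G]\cap H$, and $\Phi(L_0)=I$. Hence $\Delta(L)\Delta(X_0)=\Delta(L_0)\ge1$. So $L$ is invertible over $\cU(G)$, and $L^{-1}=X_0L_0^{-1}$.

Since there is no global fixed point, every orbit is unbounded above. We can therefore choose $g_0\in G$ such that $g_0bX_0$ has entries in $H$. Replacing $a,b$ by $g_0a,g_0b$ multiplies both $\hat r$ and $r$ by $g_0$, so we may assume that $bX_0$ has entries in $H$. Proposition~\ref{prop:ore} now provides $\theta$ and $\eta$ over $H$ with $\theta bX_0=\eta L_0$, that is,
\[\theta bL^{-1}=\eta.\]
Moreover $\Delta(\theta)\ge\Delta(\Phi(\theta))>0$, so $\theta$ and $\Phi(\theta)$ are invertible in $\cU(G)$. The pair $(\theta,\eta)$ stays fixed for the rest of the proof.

Let $x\in\R$ be arbitrary. By Lemma~\ref{lem:nov} there is a column $u$ over $\C[G]$ such that $L(Xd-u)$ and $b(Xd-u)$ lie in $F(1,x)$. Put $w=d-Lu$ and $p=a+bu$. Both have entries in $\C[G]$, and
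\begin{equation}\label{eq:deep}
w\in F(1,x),\qquad\hat r-p\in F(1,x).
\end{equation}
In $\cU(G)$ we have $r=p+bL^{-1}w$, and so
\begin{equation}\label{eq:key}
\theta r=\theta p+\eta w\in\cN(G).
\end{equation}
If $g(0)\ge0$ and $h(x)\ge1$, then $gh(x)\ge g(1)>0$. Hence $\eta w$ is supported on $\{g:g(x)>0\}$.

Suppose first that $\hat r=0$. Then $p\in F(1,x)$ by \eqref{eq:deep}, so \eqref{eq:key} shows that $\theta r$ is supported on $\{g:g(x)>0\}$. This holds for every $x$, while $\theta r$ does not depend on $x$. Each $g\in G$ satisfies $g(x)\le0$ for some $x$, so $\theta r=0$. Thus $r=0$.

Suppose next that $\hat r\neq0$. For each $x'$, only finitely many $g\in\supp\hat r$ satisfy $g^{-1}(0)\ge x'$. We can therefore choose $h\in\supp\hat r$ maximizing $h^{-1}(0)$, and we apply the above with $x=h^{-1}(0)$. Every $g\in\supp\hat r$ satisfies $g(x)\ge0$. The terms with $g(x)=0$ add up to $ch$ for a non-zero $c\in\C[D]$. By \eqref{eq:deep}, $ph^{-1}\in H$ and $\Phi(ph^{-1})=c$. Also, $\eta wh^{-1}$ is supported on $P\setminus D$. So \eqref{eq:key} gives
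\[\theta rh^{-1}\in H,\qquad\Phi(\theta rh^{-1})=\Phi(\theta)\,c\ne0,\]
and $r\neq0$. If $G$ is left orderable, then Theorem~\ref{thm:AL} and Lemma~\ref{lem:linnell} give
\[\Delta(\theta rh^{-1})\ge\Delta(\Phi(\theta))\Delta(c)>0.\]
Hence $\theta rh^{-1}$ is invertible in $\cU(G)$, and so is $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Part 1.} Suppose that $LX=I$. Proposition~\ref{prop:compare} shows that $L$ is invertible over $\cU(G)$. Each entry of $XL-I$ has the form $a+bXd$, and the corresponding operator is an entry of $L^{-1}L-I=0$. Therefore $XL=I$.

\medskip
\textbf{Part 2.} In any ring containing $\C[G]$ over which $L$ and $L'$ are invertible, we have
\begin{align*}
bL^{-1}d\pm b'L'^{-1}d'&=\begin{pmatrix}b&\pm b'\end{pmatrix}\begin{pmatrix}L&0\\0&L'\end{pmatrix}^{-1}\begin{pmatrix}d\\d'\end{pmatrix},\\
bL^{-1}d\cdot b'L'^{-1}d'&=\begin{pmatrix}b&0\end{pmatrix}\begin{pmatrix}L&-db'\\0&L'\end{pmatrix}^{-1}\begin{pmatrix}0\\d'\end{pmatrix}.
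\end{align*}
So $\cR(G)$ is a ring, and it contains $\C[G]$. Send each series $bL^{-1}d$ to the operator given by the same expression. The first formula and Proposition~\ref{prop:compare} show that this map is well defined and injective. The two formulas show that it is a homomorphism.

\medskip
\textbf{Part 3.} This is the last assertion of Proposition~\ref{prop:compare}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:atiyah}]
Let $k=\min(m,n)-1$. After permuting rows and columns, we can write $A=\left(\begin{smallmatrix}L&B\\B'&B''\end{smallmatrix}\right)$ with $L$ of size $k$ and invertible over $\Nov(G)$. The Schur complement $S=B''-B'L^{-1}B$ is a single row or column over $\cR(G)$, and $\rk A=k+\rk S$. By Theorem~\ref{thm:main}, either $S=0$ over $\Nov(G)$ and $\rk A=k$, or an entry of $S$ is invertible in $\cU(G)$ and $\rk A=k+1$. Field automorphisms of $\C$ act on $\Nov(G)$, so they preserve this alternative.
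\end{proof}

It remains to prove the theorem on homology.

\begin{proof}[Proof of Theorem \ref{thm:betti}]
Write $R=\Nov^u(G)$.

\textbf{Part 1.} Let $A,B$ be square matrices over $R$ with $AB=I$. By Lemma~\ref{lem:unif} there is $A_0$ over $\C[G]$ such that $A_0B$ is invertible. Then $X=B(A_0B)^{-1}$ is a right inverse of $A_0$, and by Theorem~\ref{thm:main} it is a two-sided inverse. Hence $B=X(A_0B)$ is invertible, and $BA=I$.

\medskip
\textbf{Part 2.} We first prove the following claim. Let $A$ be a matrix over $\C[G]$ which factors over $R$ as $A=EE'$, where $E$ has $k$ columns and a left inverse, and $E'$ has $k$ rows and a right inverse. Then $\rk A=k$.

By Lemma~\ref{lem:unif} there are matrices $U,V$ over $\C[G]$ such that the $k\times k$ matrices $UE$ and $E'V$ are invertible over $R$. Then $L=UAV=(UE)(E'V)$ has entries in $\C[G]$ and is invertible over $R$. Furthermore,
\[AVL^{-1}UA=E(E'V)(E'V)^{-1}(UE)^{-1}(UE)E'=A.\]
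The equality of the outer terms is an identity over $\cR(G)$, so by Theorem~\ref{thm:main} it holds over $\cU(G)$. This gives $\rk A\le k$. Since $UAV$ is invertible over $\cU(G)$, also $\rk A\ge k$, and the claim follows.

Let $c_i$ be the rank of $C_i$. Let $Z_i$ and $B_i$ be the cycles and boundaries of $C_*\otimes R$, with $B_{-1}=0$. Suppose that $i\le n$ and that $B_{i-1}$ is projective. Then $C_i\otimes R\cong Z_i\oplus B_{i-1}$, and $Z_i\cong B_i\oplus R^{\beta_i}$ because the homology is free. By induction, each $B_i$ with $i\le n$ is a direct summand of $C_i\otimes R$, and
\[R^{c_i}\cong B_i\oplus R^{\beta_i}\oplus B_{i-1}.\]
Define $k_{-1}=0$ and $k_i=c_i-\beta_i-k_{i-1}$. Another induction gives $B_i\oplus R^s\cong R^{k_i+s}$ for all large $s$. Thus $\partial_{i+1}\oplus I_s$ is a split surjection onto $R^{k_i+s}$ followed by a split injection. The claim yields $\rk\partial_{i+1}=k_i$, and therefore
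\[b_i^{(2)}(C_*)=c_i-\rk\partial_i-\rk\partial_{i+1}=\beta_i.\qedhere\]
\end{proof}

\footnotesize
\begin{thebibliography}{99}
\bibitem{Arveson} W.~B. Arveson. Analyticity in operator algebras. \emph{Amer. J. Math.} 89 (1967).
\bibitem{Austin} T.~Austin. Entropy and determinants for unitary representations. arXiv:2412.13751.
\bibitem{Bergman} G.~M. Bergman. Some results relevant to embeddability of rings (especially group algebras) in division rings. arXiv:1812.06123.
\bibitem{BL} D.~P. Blecher and L.~E. Labuschagne. Von Neumann algebraic $H^p$ theory. arXiv:math/0611879.
\bibitem{BMM} E.~I. Bunina, A.~Miasnikov and K.~Muliarchyk. The strong Atiyah conjecture for torsion-free subgroups of hyperbolic groups. arXiv:2612.29630.
\bibitem{Dubrovin} N.~I. Dubrovin. Invertibility of the group ring of a right-ordered group over a division ring. \emph{Mat. Zametki} 42 (1987).
\bibitem{FLZ} F.~Fournier-Facio, Y.~Lodha and M.~C.~B. Zaremsky. Finitely presented left orderable monsters. arXiv:2211.05268.
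\bibitem{HK} N.~Heuer and D.~Kielak. Quasi-BNS invariants. Preprint, 2023.
\bibitem{JL} A.~Jaikin-Zapirain and D.~L\'opez-\'Alvarez. The strong Atiyah and L\"uck approximation conjectures for one-relator groups. \emph{Math. Ann.} 376 (2020).
\bibitem{Kielak} D.~Kielak. Residually finite rationally solvable groups and virtual fibring. \emph{J. Amer. Math. Soc.} 33 (2020).
\bibitem{Koch} D.~H. Kochloukova. Some Novikov rings that are von Neumann finite and knot-like groups. \emph{Comment. Math. Helv.} 81 (2006).
\bibitem{Lab} L.~E. Labuschagne. A noncommutative Szeg\H{o} theorem for subdiagonal subalgebras of von Neumann algebras. \emph{Proc. Amer. Math. Soc.} 133 (2005).
\bibitem{Lin92} P.~A. Linnell. Zero divisors and $L^2(G)$. \emph{C. R. Acad. Sci. Paris S\'er. I} 315 (1992).
\bibitem{Lin93} P.~A. Linnell. Division rings and group von Neumann algebras. \emph{Forum Math.} 5 (1993).
\bibitem{Luck} W.~L\"uck. \emph{$L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory}. Springer, 2002.
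\bibitem{MD} N.~Mghirbi and S.~Douglas. Group algebras that are domains but embed in no division ring. arXiv:2611.36189.
\bibitem{Mineyev} I.~Mineyev. Submultiplicativity and the Hanna Neumann conjecture. \emph{Ann. of Math.} 175 (2012).
\bibitem{Navas} A.~Navas. Group actions on 1-manifolds: a list of very concrete open questions. \emph{Proc. ICM 2018}. arXiv:1712.06462.
\end{thebibliography}

\end{document}
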